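\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\z}{\bm{z}}
\newcommand{\kk}{\bm{k}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Finite rank commuting contractions: a short proof]{A short proof of the dilation theorem and von Neumann inequality for finite rank commuting contractions}
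\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barik, Das and Sarkar introduced a class $\p_n(\clh)$ of $n$-tuples of commuting contractions. They showed that its finite rank members have explicit isometric dilations and satisfy a von Neumann inequality on an algebraic variety. We give a short, self-contained proof of both results in their original generality. The central step, an explicit form of the commutant lifting theorem of Ball, Li, Timotin and Trent, is reduced to a single norm inequality in the Hardy space, which follows from Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns isometric dilations of commuting contractions and the von Neumann inequalities that they yield. Let $T=(T_1,\ldots,T_n)$ be a tuple of commuting contractions on a complex Hilbert space $\clh\neq\{0\}$. A tuple $W=(W_1,\ldots,W_n)$ of commuting isometries on a Hilbert space $\clk$ is an \textit{isometric dilation} of $T$ if there is an isometry $\Pi:\clh\to\clk$ with
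\[
p(T)=\Pi^*p(W)\Pi \qquad (p\in\Comp[z_1,\ldots,z_n]).
\]
In that case $\|p(T)\|\le\sup_{\D^n}|p|$. Dilations always exist for $n\le2$ \cite{NF,An}, whereas for $n\ge3$ both the dilation and the inequality may fail \cite{Par,V}. Positivity conditions that restore them were found in \cite{VV,BDHS,BDS,BD}, among other papers. Our subject is the condition of Barik, Das and Sarkar \cite{BDS}, which comes from the commutant lifting theorem of Ball, Li, Timotin and Trent \cite{BLTT}.

\textsf{Throughout, $n\ge3$ and $d=n-1$.} For $A\in\clb(\clh)$, let $C_A$ be the map $X\mapsto AXA^*$ on $\clb(\clh)$. The maps $C_{T_1},\ldots,C_{T_n}$ commute. A contraction $A$ is \textit{pure} if $A^{*m}\to0$ strongly. The next two definitions are those of \cite{BDS}.

\begin{defn}
The tuple $T$ belongs to $\p_n(\clh)$ if $T_1,\ldots,T_d$ are pure,
\[
\Delta^2:=\prod_{j=1}^d(\id-C_{T_j})(I)\ge0,
\]
and there are positive operators $G_1,\ldots,G_d$ on $\clh$ for which
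\begin{equation}\label{eq-G}
I-T_nT_n^*=\sum_{i=1}^dG_i
\end{equation}
and
\[
S_T(G_i):=\prod_{1\le j\le d,\ j\ne i}(\id-C_{T_j})(G_i)\ge0\qquad(i=1,\ldots,d).
\]
We write $\Delta$ for the positive square root of $\Delta^2$, and $\cld=\overline{\ran}\,\Delta$.
\end{defn}

\begin{defn}
A tuple $T\in\p_n(\clh)$ has \textit{finite rank} if $\Delta$ has finite rank and the $G_i$ can be chosen so that every $S_T(G_i)$ has finite rank.
\end{defn}

A bounded operator-valued analytic function $\Phi(\z)=\sum_{\kk\in\Z^d}\Phi_{\kk}\z^{\kk}$ on $\D^d$ is in the \textit{Schur-Agler class} if $\|\sum_{\kk}\Phi_{\kk}\otimes X^{\kk}\|\le1$ for every commuting $d$-tuple $X$ of strict contractions. Here $X^{\kk}=X_1^{k_1}\cdots X_d^{k_d}$.

\textit{The main results of \cite{BDS}} are Theorems 4.4 and 5.1 there (we use the numbering of the arXiv version). They assert the following for $T\in\p_n(\clh)$.

(i) There is an explicit Schur-Agler function $\Phi$ such that $(M_{z_1},\ldots,M_{z_d},M_\Phi)$ on the Hardy space $H^2_{\cld}(\D^d)$ is a co-extension of $T$. If $T$ has finite rank, then $\Phi$ can be taken inner, and this tuple is an isometric dilation of $T$ (see Theorem \ref{thm-dil}).

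(ii) If $T$ has finite rank, then $\|p(T)\|\le\sup_V|p|$ for all polynomials $p$, where $V$ is an algebraic variety in $\overline{\D}^n$. If also $T_n$ is pure, then $V\subseteq\D^n$ (see Theorem \ref{thm-vn}).

The function $\Phi$ is easy to write down, by the lurking isometry method \cite{Ag,BLTT}. The difficulty is to show that $M_\Phi$ lifts $T_n$. In one variable \cite{DS} and on the ball \cite{BBD}, this can be done by iterating the equations that define the colligation. On the polydisc, the proof in \cite{BDS} follows \cite{BLTT}. It introduces an auxiliary operator $\Psi$ with values in the Hardy space, whose boundedness is quoted from \cite{BLTT}. It then proves that certain operator series built from $\Psi$ converge, shows by a further summation that a family of error operators vanishes, and checks the lifting on monomials. The later extension to weighted Bergman spaces over the polydisc \cite{BBD} also adapts the technique of \cite{BLTT}.

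Our proof needs none of these steps. Every solution of the linear system attached to a contractive colligation satisfies an energy inequality (Lemma \ref{lem-energy}). Condition \eqref{eq-G} says that the solution generated by a vector $h\in\clh$ satisfies it with \textit{equality}. Perturbing this solution once gives the lifting identity (Theorem \ref{thm-lift}). The proof of (ii) is shortened too: it uses neither the splitting of $\Phi$ into unitary and completely non-unitary parts nor the minimality of the dilation.

The ingredients have a history. Lemma \ref{lem-tel} is the computation behind the standard models of \cite{CV,MV}, and Lemma \ref{lem-transfer} collects familiar facts on transfer functions \cite{Ag,BDS}. Lemma \ref{lem-energy} is a form of the energy balance for Givone-Roesser systems (see \cite{BSV}). In one variable it is the known contractivity of the row formed by the transfer and observability operators, which is used in relaxed commutant lifting \cite{tH}. The colligation and the variety are those of \cite{BDS}, and the passage from a rational inner function to an inequality on a variety goes back to Agler and McCarthy \cite{AM} (see also \cite{DS}). Our contribution is the deduction of the lifting on the polydisc from the case of equality, which we have not seen elsewhere. None of the cited results is assumed in the proofs.

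Section \ref{sec-ex} illustrates the construction, and Section \ref{sec-prep} contains the three lemmas. Statements (i) and (ii) are proved in Sections \ref{sec-dil} and \ref{sec-vn}.

\section{An example}\label{sec-ex}

The following special case of an example in \cite[Section 2]{BDS} displays the objects constructed below. It is not used in the proofs.

Let $T_1,T_2$ be commuting pure contractions with $\Delta^2\ge0$, and let $T_3=T_1T_2$. Then \eqref{eq-G} holds with $G_1=I-T_1T_1^*$ and $G_2=T_1(I-T_2T_2^*)T_1^*$. Moreover $S_T(G_i)=F_i^*F_i$ for $F_1=\Delta$ and $F_2=\Delta T_1^*$, so $T\in\p_3(\clh)$. The cyclic permutation $U(\eta_0,\eta_1,\eta_2)=(\eta_1,\eta_2,\eta_0)$ of $\cld^3$ satisfies
\[
U(\Delta T_3^*h,F_1h,F_2h)=(\Delta h,F_1T_1^*h,F_2T_2^*h)\qquad(h\in\clh).
\]
Its transfer function is $\Phi(\z)=z_1z_2I_{\cld}$, and the variety is $\{z_3=z_1z_2\}\cap\D^3$.

\section{Preparatory Results}\label{sec-prep}

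Let $g(\z)=\sum_{\kk\in\Z^d}g_{\kk}\z^{\kk}$ be an analytic function from $\D^d$ to a Hilbert space $\cle$. For $0<r<1$, the quantity
\[
\|g\|_r^2=\int_{\Tor^d}\|g(r\bz)\|^2\,d\bz=\sum_{\kk\in\Z^d}r^{2|\kk|}\|g_{\kk}\|^2
\]
is finite, where $d\bz$ is normalized Lebesgue measure on the torus. The Hardy space $H^2_{\cle}(\D^d)$ consists of those $g$ for which $\|g\|=\lim_{r\uparrow1}\|g\|_r$ is finite. For $\kk\in\Z^d$ we write $T^{\kk}=T_1^{k_1}\cdots T_d^{k_d}$.

\begin{lemma}\label{lem-tel}
Let $T_1,\ldots,T_d$ be commuting pure contractions on $\clh$, and let $J\subseteq\{1,\ldots,d\}$. Suppose that $G\in\clb(\clh)$ and $F\in\clb(\clh,\cle)$ satisfy $F^*F=\prod_{j\in J}(\id-C_{T_j})(G)$. Then, for every $h\in\clh$,
\[
\Big\|F\prod_{j\in J}(I-z_jT_j^*)^{-1}h\Big\|^2_{H^2_{\cle}(\D^d)}=\langle Gh,h\rangle.
\]
\end{lemma}

\begin{proof}
The Taylor coefficients of this function are $FT^{*\kk}h$, with $\kk$ supported in $J$. The sum over those $\kk$ whose entries are all less than $m$ telescopes:
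\[
\sum_{\kk}\|FT^{*\kk}h\|^2=\Big\langle\prod_{j\in J}\Big(\sum_{l=0}^{m-1}C_{T_j}^l\Big)(F^*F)h,h\Big\rangle=\Big\langle\prod_{j\in J}(\id-C_{T_j}^m)(G)h,h\Big\rangle.
\]
Expand the last product. Each term other than $\langle Gh,h\rangle$ has modulus at most $\|G\|\,\|T_j^{*m}h\|^2$ for some $j\in J$, and so tends to $0$ as $m\to\infty$.
\end{proof}

For the rest of this section, let $\cle$ and $\clf=\clf_1\oplus\cdots\oplus\clf_d$ be Hilbert spaces, let $E(\z)=z_1I_{\clf_1}\oplus\cdots\oplus z_dI_{\clf_d}$, and let
\[
U=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\clb(\cle\oplus\clf)
\]
be a contraction. Wherever $I-DE(\z)$ is invertible, in particular on $\D^d$, put
\[
Y(\z)=(I-DE(\z))^{-1}C\qquad\text{and}\qquad\Phi(\z)=A+BE(\z)Y(\z).
\]
We call $\Phi$ the \textit{transfer function} of $U$. These two definitions amount to
\begin{equation}\label{eq-transfer}
U(\eta,\,E(\z)Y(\z)\eta)=(\Phi(\z)\eta,\,Y(\z)\eta)\qquad(\eta\in\cle).
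\end{equation}
Taking norms gives
\begin{equation}\label{eq-point}
\|\Phi(\z)\eta\|^2+\|Y(\z)\eta\|^2\le\|\eta\|^2+\|E(\z)Y(\z)\eta\|^2,
\end{equation}
with equality if $U$ is unitary.

\begin{lemma}\label{lem-transfer}
The function $\Phi$ is in the Schur-Agler class. If $U$ is unitary and $\cle\oplus\clf$ is finite dimensional, then $\Phi$ is rational, and at almost every point of $\Tor^d$ it is continuous and takes a unitary value. In particular, $\Phi$ is then inner, that is, $M_\Phi$ is an isometry on $H^2_{\cle}(\D^d)$.
\end{lemma}

\begin{proof}
For $\z\in\D^d$ we have $\|E(\z)\|<1$, so $\|\Phi(\z)\|\le1$ by \eqref{eq-point}. Given a commuting $d$-tuple $X$ of strict contractions, repeat this argument with $U\otimes I$ in place of $U$ and the strict contraction $\bigoplus_i(I_{\clf_i}\otimes X_i)$ in place of $E(\z)$. By the Neumann series, the operator that replaces $\Phi(\z)$ is $\sum_{\kk}\Phi_{\kk}\otimes X^{\kk}$, which is therefore a contraction.

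In the finite dimensional unitary case, $\Phi$ is rational with denominator $\det(I-DE(\z))$. This polynomial equals $1$ at the origin, so it is non-zero at almost every $\bz\in\Tor^d$. At such a point $\Phi$ is continuous. Since $E(\bz)$ is unitary, equality in \eqref{eq-point} shows that $\Phi(\bz)$ is isometric, hence unitary.
\end{proof}

We come to the energy inequality. Note that no growth condition is imposed on the function $x$.

\begin{lemma}\label{lem-energy}
Let $u,v\in H^2_{\cle}(\D^d)$ and $b=(b_1,\ldots,b_d)\in H^2_{\clf}(\D^d)$, where $b_i$ does not depend on $z_i$. If an analytic function $x:\D^d\to\clf$ satisfies
\[
U(u,\,b+Ex)=(v,\,x)
\]
at every point of $\D^d$, then $\|v\|^2\le\|u\|^2+\|b\|^2$.
\end{lemma}

\begin{proof}
The functions $b_i$ and $z_ix_i$ have no monomial in common, so $\|b+Ex\|_r^2=\|b\|_r^2+r^2\|x\|_r^2$. As $U$ is a contraction,
\[
\|v\|_r^2+\|x\|_r^2\le\|u\|_r^2+\|b\|_r^2+r^2\|x\|_r^2.
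\]
Since $\|x\|_r$ is finite, $\|v\|_r^2\le\|u\|_r^2+\|b\|_r^2$. Now let $r\uparrow1$.
\end{proof}

\section{Dilations of tuples in $\p_n(\clh)$}\label{sec-dil}

Fix $T\in\p_n(\clh)$, together with the operators $G_1,\ldots,G_d$. Define
\[
R(\z)=\prod_{j=1}^d(I-z_jT_j^*)^{-1}\quad\text{and}\quad(\Pi h)(\z)=\Delta R(\z)h=\sum_{\kk\in\Z^d}\z^{\kk}\Delta T^{*\kk}h.
\]
By Lemma \ref{lem-tel} with $F=\Delta$ and $G=I$, the map $\Pi:\clh\to H^2_{\cld}(\D^d)$ is an isometry. Comparing Taylor coefficients gives
\begin{equation}\label{eq-shift}
\Pi T_i^*=M_{z_i}^*\Pi\qquad(i=1,\ldots,d).
\end{equation}
It remains to lift $T_n$.

\begin{thm}\label{thm-lift}
Let $\clf=\clf_1\oplus\cdots\oplus\clf_d$ be a Hilbert space, and let $F_i\in\clb(\clh,\clf_i)$ satisfy $F_i^*F_i=S_T(G_i)$ for $i=1,\ldots,d$. Let $U$ be any contraction on $\cld\oplus\clf$ such that
\begin{equation}\label{eq-U}
U(\Delta T_n^*h,F_1h,\ldots,F_dh)=(\Delta h,F_1T_1^*h,\ldots,F_dT_d^*h)\qquad(h\in\clh).
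\end{equation}
Then the transfer function $\Phi$ of $U$ satisfies $\Pi T_n^*=M_\Phi^*\Pi$.
\end{thm}

\begin{proof}
Fix $h\in\clh$. We show that $f=M_\Phi^*\Pi h-\Pi T_n^*h\in H^2_{\cld}(\D^d)$ is zero. Put
\[
x_i(\z)=F_iT_i^*R(\z)h\quad\text{and}\quad b_i(\z)=F_i(I-z_iT_i^*)R(\z)h=F_i\prod_{j\ne i}(I-z_jT_j^*)^{-1}h.
\]
Then $b_i$ does not depend on $z_i$, and Lemma \ref{lem-tel} and \eqref{eq-G} give
\[
\|b\|^2=\sum_{i=1}^d\langle G_ih,h\rangle=\|h\|^2-\|T_n^*h\|^2=\|\Pi h\|^2-\|\Pi T_n^*h\|^2.
\]
Apply \eqref{eq-U} to the vector $R(\z)h$. Since $F_iR(\z)h=b_i(\z)+z_ix_i(\z)$ and $T_n^*$ commutes with $R(\z)$, we obtain
\[
U(\Pi T_n^*h,\,b+Ex)=(\Pi h,\,x)
\]
on $\D^d$. Add to this the identity \eqref{eq-transfer} with $\eta=f(\z)$:
\[
U\big(\Pi T_n^*h+f,\ b+E(x+Yf)\big)=\big(\Pi h+\Phi f,\ x+Yf\big).
\]
Lemma \ref{lem-energy} now yields
\[
\|\Pi h+\Phi f\|^2\le\|\Pi T_n^*h+f\|^2+\|\Pi h\|^2-\|\Pi T_n^*h\|^2.
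\]
Expanding the squares, we are left with
\[
2\re\langle M_\Phi^*\Pi h-\Pi T_n^*h,\,f\rangle+\|\Phi f\|^2\le\|f\|^2.
\]
The first term equals $2\|f\|^2$. Hence $f=0$.
\end{proof}

The dilation theorem follows once we have chosen $U$.

\begin{thm}\label{thm-dil}
Let $T\in\p_n(\clh)$. There is a $\clb(\cld)$-valued Schur-Agler function $\Phi$ on $\D^d$, the transfer function of a contraction $U$ satisfying \eqref{eq-U}, such that
\[
\Pi T_i^*=M_{z_i}^*\Pi\quad(i=1,\ldots,d)\qquad\text{and}\qquad\Pi T_n^*=M_\Phi^*\Pi.
\]
If $T$ has finite rank, then $U$ can be chosen to be a unitary on a finite dimensional space. In that case $\Phi$ is rational and inner, and $(M_{z_1},\ldots,M_{z_d},M_\Phi)$ on $H^2_{\cld}(\D^d)$ is an isometric dilation of $T$.
\end{thm}

\begin{proof}
Take $F_i=S_T(G_i)^{1/2}$ and $\clf_i=\overline{\ran}\,F_i$. Applying $\prod_{j=1}^d(\id-C_{T_j})$ to \eqref{eq-G} gives
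\begin{equation}\label{eq-lurk}
\Delta^2-T_n\Delta^2T_n^*=\sum_{i=1}^d\big(F_i^*F_i-T_iF_i^*F_iT_i^*\big).
\end{equation}
This says that \eqref{eq-U} defines an isometry between two linear subspaces of $\cld\oplus\clf$. Extend it to a contraction $U$, by continuity and by zero on the orthogonal complement. If $T$ has finite rank, choose the $G_i$ so that $\cld\oplus\clf$ is finite dimensional, and extend the isometry to a unitary instead. All the assertions now follow from \eqref{eq-shift}, Theorem \ref{thm-lift} and Lemma \ref{lem-transfer}.
\end{proof}

This proves (i). The two remarks below are not needed for (ii).

\begin{rem}
Theorem \ref{thm-lift} also contains the lifting theorem \cite[Theorem 4.3]{BDS}. That result does not assume \eqref{eq-G}. It assumes instead that \eqref{eq-U} holds for some operators $F_i$ and a unitary $U$ (the adjoint of the one in \cite{BDS}), and that the series
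\[
G_i:=\sum_{\kk\in\Z^d,\ k_i=0}T^{\kk}F_i^*F_iT^{*\kk}\qquad(i=1,\ldots,d)
\]
converge strongly. For $j\ne i$, the map $\id-C_{T_j}$ removes the terms with $k_j>0$, so $S_T(G_i)=F_i^*F_i$. Since $U$ is unitary, \eqref{eq-lurk} holds. Thus $\prod_{j=1}^d(\id-C_{T_j})$ annihilates $G=I-T_nT_n^*-\sum_iG_i$. Lemma \ref{lem-tel} with $F=0$ gives $G=0$, which is \eqref{eq-G}.
\end{rem}

\begin{rem}
The existence of isometric dilations without the rank condition is left open at the end of \cite{BDS}. If the dilation is not required to act on $H^2_{\cld}(\D^d)$, then Sch\"affer's construction \cite{Sch} provides one. Let $N_i$ be multiplication by $\zeta_i$ on $\cll=L^2(\Tor^d)\otimes\cld\supseteq H^2_{\cld}(\D^d)$. The formula
\[
N(\bz^{-\kk}g)=\bz^{-\kk}M_\Phi g\qquad(\kk\in\Z^d,\ g\in H^2_{\cld}(\D^d))
\]
extends $M_\Phi$ to a contraction $N$ on $\cll$ that commutes with the unitaries $N_i$. Hence $Q=(I-N^*N)^{1/2}$ commutes with them too. On $\cll\oplus\cll\oplus\cdots$, the operators
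\[
W_i=N_i\oplus N_i\oplus\cdots\quad(i\le d),\qquad W_n(g_0,g_1,\ldots)=(Ng_0,Qg_0,g_1,\ldots)
\]
are commuting isometries. The compression of $p(W)$ to the first summand is $p(N_1,\ldots,N_d,N)$, which extends $p(M_{z_1},\ldots,M_{z_d},M_\Phi)$. So $W$ is an isometric dilation of $T$, for every $T\in\p_n(\clh)$.
\end{rem}

\section{von Neumann inequality for finite rank tuples in $\p_n(\clh)$}\label{sec-vn}

Let $T\in\p_n(\clh)$ have finite rank. Let $U$ be the finite dimensional unitary of Theorem \ref{thm-dil}, and let $\Phi$ be its transfer function. The polynomial
\[
\xi(\z,w)=\det\begin{bmatrix}wI-A&-BE(\z)\\-C&I-DE(\z)\end{bmatrix}
\]
equals $\det(I-DE(\z))\det(wI-\Phi(\z))$ for $\z\in\D^d$, and the first factor has no zeros there. So $\xi\neq0$, and the part of its zero set lying over $\D^d$ is
\[
V=\{(\z,w):\z\in\D^d,\ w\in\sigma(\Phi(\z))\}\subseteq\D^d\times\overline{\D}.
\]
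This is the variety constructed in \cite{BDS}.

\begin{thm}\label{thm-vn}
Let $T\in\p_n(\clh)$ have finite rank, and let $V\subseteq\overline{\D}^n$ be as above. Then
\[
\|p(T)\|\le\sup_V|p|\qquad(p\in\Comp[z_1,\ldots,z_n]).
\]
If $T_n$ is pure, then $V\subseteq\D^n$, so that $V$ is the zero set of $\xi$ in $\D^n$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-dil}, $p(T)=\Pi^*M_{p(\z,\Phi(\z))}\Pi$. It is therefore enough to bound $\|p(\bz,\Phi(\bz))\|$ for almost every $\bz\in\Tor^d$. By Lemma \ref{lem-transfer}, we may assume that $\Phi$ is continuous at $\bz$ and that $\Phi(\bz)$ is unitary. Then
\[
\|p(\bz,\Phi(\bz))\|=|p(\bz,\lambda)|
\]
for some eigenvalue $\lambda$ of $\Phi(\bz)$. As $r\uparrow1$ we have $\det(\lambda I-\Phi(r\bz))\to0$, so an eigenvalue $\lambda_r$ of $\Phi(r\bz)$ nearest to $\lambda$ tends to $\lambda$. Since $(r\bz,\lambda_r)\in V$, we get $|p(\bz,\lambda)|\le\sup_V|p|$.

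Now let $T_n$ be pure, and suppose that $\Phi(\z)\eta=w\eta$ with $\z\in\D^d$, $|w|=1$ and $\eta\in\cld$. We must show that $\eta=0$. Since $\|E(\z)\|<1$, inequality \eqref{eq-point} forces $Y(\z)\eta=0$, and then \eqref{eq-transfer} reads $U(\eta,0)=(w\eta,0)$. Pair this with \eqref{eq-U}. As $U$ preserves inner products,
\[
\langle\eta,\Delta T_n^*h\rangle=\langle w\eta,\Delta h\rangle\qquad(h\in\clh).
\]
Iterating, $|\langle\eta,\Delta h\rangle|=|\langle\eta,\Delta T_n^{*m}h\rangle|\to0$ as $m\to\infty$. Thus $\eta$ is orthogonal to $\ran\Delta$, which is dense in $\cld$, and so $\eta=0$.
\end{proof}

\end{document}
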